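# Nonminimal Ginzburg–Landau solutions on surfaces from the Borsuk–Ulam theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy and Oliveira used infinite-dimensional Morse theory to show that the self-dual Ginzburg–Landau equations on a closed surface have many solutions that are neither vortices nor normal phase solutions. They assume that the degree is at least the genus and that the coupling is large and generic. We give a short proof using convex minimization and the Borsuk–Ulam theorem. It needs neither genericity nor the degree condition, and it gives an explicit lower bound on the number of gauge classes of solutions.

## 1. Introduction

Let $\Sigma$ be a closed, connected, oriented Riemannian surface of genus $g$ and area $|\Sigma|$. Let $(L,h)$ be a Hermitian line bundle of degree $d\ge0$, with $h$ linear in its second argument. Negative degrees reduce to this case by reversing the orientation.

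Put $\tau_B=4\pi d/|\Sigma|$, and fix a unitary connection $\nabla_0$ of constant curvature. Every unitary connection is $\nabla_a=\nabla_0-ia$ for a real $1$-form $a$, and its magnetic field is $B_a=*iF_{\nabla_a}=\tau_B/2+*\mathrm da$. For $\tau>0$ the Ginzburg–Landau energy is

$$E(a,\phi)=\int_\Sigma B_a^2+|\nabla_a\phi|^2+\tfrac14(\tau-|\phi|^2)^2 .$$

A *solution* is a smooth pair satisfying the Euler–Lagrange equations

$$\nabla_a^*\nabla_a\phi=\tfrac12(\tau-|\phi|^2)\phi,\qquad \mathrm d^*\mathrm da=j(a,\phi):=\operatorname{Im}h(\phi,\nabla_a\phi). \tag{1}$$

It is a *normal phase solution* if $\phi\equiv0$. It is a *vortex* if $\bar\partial_a\phi=0$ and the function

$$w=\tfrac12(\tau-|\phi|^2)-B_a$$

vanishes identically. A gauge transformation $u:\Sigma\to U(1)$ acts by $(a,\phi)\mapsto(a-i\bar u\,\mathrm du,\,u\phi)$. It preserves $E$ and the zero set of $\phi$.

### Previous results

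For $\tau>\tau_B$ the absolute minimizers of $E$ are exactly the vortices, by Bradlow [2]. Pigati and Stern [10] constructed nonminimal solutions on trivial bundles. Nagy and Oliveira [9] obtained others by bifurcation when the first Betti number is zero. The best general existence result I know on surfaces is the following.

> **Theorem** (Nagy–Oliveira [8, Main Theorem 1]). Assume $d\ge g$. For each $k\ge1$ there is $\tau_k>\tau_B$ such that, for generic $\tau>\tau_k$, the energy has at least $k$ critical points that are neither vortices nor normal phase solutions.

Their proof, the only one I know, has four stages:

1. A Morse–Bott analysis at the vortex moduli space and, for generic $\tau$, at the normal phase solutions.
2. A perturbation of $E$ to a Morse function.
3. A computation of the rational homotopy type of the configuration space.
4. An argument in the Morse–Witten complex, using transversality and the Palais–Smale theorem of [7].

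### What is new

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\nabla_0^*\nabla_0$, repeated according to complex multiplicity. Let $N(\tau)$ be the number of them that are less than $\tau/2$. Put $E_*=E(0,0)$.

> **Theorem 1.** For every genus, every $d\ge0$ and every $\tau>0$, there are at least $N(\tau)-d-1$ pairwise gauge-inequivalent solutions with
> $$2\pi\tau d<E<E_* .$$
> None is a vortex or a normal phase solution. In particular, for each $k\ge1$ there are at least $k$ of them for **every** $\tau>\tau_k:=2\lambda_{d+k+1}$, and $\tau_k>\tau_B$.

This contains the theorem of Nagy and Oliveira. By Weyl's law, the lower bound is asymptotic to $\tau|\Sigma|/8\pi$ as $\tau\to\infty$.

The proof, in Sections 2–4, uses none of the four stages above. It does not even use the existence of vortices. Besides standard linear analysis (Hodge theory, the Weitzenböck identity, Sobolev embeddings and elliptic regularity) and the minimization of convex functionals, it uses two classical facts:

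- A nonzero holomorphic section of a line bundle of degree $d$ has at most $d$ zeros.
- **Borsuk–Ulam.** If a continuous odd map from a sphere about the origin in $\mathbb C^N$ to $\mathbb C^M$ has no zero, then $N\le M$.

The idea is as follows. We push a sphere in $\mathbb C^{N(\tau)}$ down in energy by an odd map, and record the values of the section at finitely many points and times. Since no vortex vanishes at $d+1$ given points, the vortices need only $d+1$ recorded values. Each other solution needs one. The recorded values never vanish simultaneously, and Borsuk–Ulam gives the count.

The second main theorem of [8] says that these solutions are unstable. For completeness, the appendix proves it by a condensed version of the argument in [8]. The appendix is not used in the proof of Theorem 1.

### Sources of the method

Starting from a small sphere on which an even functional lies below its value at zero is Clark's form of Lusternik–Schnirelmann theory [4]. Gaspar and Guaraco [5] use evenness in a similar way for the Allen–Cahn equation, and Shibata [12] uses equivariant min–max for the abelian Higgs energy for a different purpose. Replacing the gradient flow by a map follows Rudyak and Schlenk [11]. Our map is a proximal alternating minimization, as in [1]. We use no result from these papers.

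## 2. Preliminaries

**Two energy identities.** The Weitzenböck identity $\nabla_a^*\nabla_a=2\bar\partial_a^*\bar\partial_a+B_a$ and the equality $\int B_a=2\pi d$ give Bogomolny's formula

$$E(a,\phi)=2\pi\tau d+\|w\|_2^2+2\|\bar\partial_a\phi\|_2^2. \tag{2}$$

Thus $E\ge2\pi\tau d$, and the solutions attaining this value are exactly the vortices. Expanding the squares in the definition of $E$ gives

$$E(a,\phi)=E_*+\|\mathrm da\|_2^2+\|\nabla_a\phi\|_2^2-\tfrac\tau2\|\phi\|_2^2+\tfrac14\|\phi\|_4^4. \tag{3}$$

Thus $E(a,\phi)<E_*$ implies $\phi\not\equiv0$.

**The function space.** We work in the Hilbert space

$$X=\{(a,\phi)\in H^1(T^*\Sigma)\times H^1(L):\ \mathrm d^*a=0\}.$$

Recall that $H^1$ embeds compactly in $L^p$ for all $p<\infty$. So $E$ is a continuous polynomial on $X$, and is bounded on bounded sets. Conversely:

**(B)** *A subset of $X$ is bounded if $E$ and the harmonic part of $a$ are bounded on it.*

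Indeed, $E$ bounds $\|\mathrm da\|_2$, $\|\nabla_a\phi\|_2$ and $\|\phi\|_4$. Hodge theory then bounds $a$ in $H^1$, and $\|\nabla_0\phi\|_2\le\|\nabla_a\phi\|_2+\|a\|_4\|\phi\|_4$.

Let $G$ be the group of gauge transformations $u$ for which $-i\bar u\,\mathrm du$ is harmonic. It acts on $X$ and contains the constant $-1$. The forms $-i\bar u\,\mathrm du$ are exactly the harmonic forms with periods in $2\pi\mathbb Z$, and these form a lattice of full rank. So by (B), a sequence of bounded energy becomes bounded in $X$ after we apply a suitable element of $G$ to each term.

## 3. An energy-decreasing map

For $x=(a,\phi)\in X$, define $Tx=(a',\phi')\in X$ in two steps:

- $\phi'$ minimizes $\psi\mapsto E(a,\psi)+\tau\|\psi-\phi\|_2^2$ over $H^1(L)$;
- $a'$ minimizes $b\mapsto E(b,\phi')+\tau\|b-a\|_2^2$ over the coclosed $H^1$ forms.

Both functionals are continuous, coercive by (B), and strictly convex by (3). For the first, note that the added term outweighs the only concave term, $-\frac\tau2\|\psi\|_2^2$. So each has a unique minimizer, which is its only critical point. Hence $Tx$ is characterized by the weak equations

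$$\nabla_a^*\nabla_a\phi'=\tfrac12(\tau-|\phi'|^2)\phi'-\tau(\phi'-\phi), \tag{4}$$

$$\langle \mathrm da',\mathrm db\rangle=\langle j(a',\phi')-\tau(a'-a),\,b\rangle\quad\text{for all coclosed }b\in H^1. \tag{5}$$

The map $T$ commutes with $G$, because $G$ acts on the two factors separately and preserves $E$ and $L^2$ distances. Comparing the minimizers with $\psi=\phi$ and $b=a$ gives

$$E(Tx)+\tau\|Tx-x\|_2^2\le E(x). \tag{6}$$

**Lemma 1.** *If $x_n\rightharpoonup x$ weakly in $X$, then $Tx_n\to Tx$ in $W^{1,4}$, hence both in $X$ and uniformly. Every fixed point of $T$ is a solution.*

*Proof.* Write $x_n=(a_n,\phi_n)$ and $Tx_n=(a_n',\phi_n')$. The sequence $x_n$ is bounded, so $Tx_n$ is bounded in $X$ by (6) and (B). For coclosed $a$ we have

$$\nabla_a^*\nabla_a\psi=\nabla_0^*\nabla_0\psi+2i\,a\cdot\nabla_0\psi+|a|^2\psi. \tag{7}$$

Since $H^1\subset L^6$, equations (4) and (7) bound $\nabla_0^*\nabla_0\phi_n'$ in $L^{3/2}$. So $\phi_n'$ is bounded in $W^{2,3/2}\subset C^0$, and therefore $j(a_n',\phi_n')$ is bounded in $L^2$. Let $\Pi$ be the $L^2$ projection onto coclosed forms and $\Delta\ge0$ the Hodge Laplacian. Then (5) reads

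$$\Delta a_n'=\Pi j(a_n',\phi_n')-\tau(a_n'-a_n),$$

so $a_n'$ is bounded in $H^2$.

Both $W^{2,3/2}$ and $H^2$ embed compactly in $W^{1,4}$. Hence every subsequence of $Tx_n$ has a further subsequence converging in $W^{1,4}$. Since $x_n\to x$ in $L^6$, the limit satisfies (4) and (5) for $x$, and so equals $Tx$. This proves the first claim.

Now let $x=(a,\phi)$ be a fixed point. Then (4) is the first equation of (1). Testing it against $i\theta\phi$, for smooth real $\theta$, gives $\langle j,\mathrm d\theta\rangle=0$. So $\Pi j=j$, and (5) becomes the second equation of (1). Finally, $x=Tx\in W^{1,4}$. By (1), (7) and elliptic regularity, $x\in W^{s,4}$ implies $x\in W^{s+1,4}$ for each integer $s\ge1$. So $x$ is smooth. ∎

Say that a pair $(a,\phi)$ with $\phi$ continuous *vanishes on* a set $P\subset\Sigma$ if $\phi(p)=0$ for all $p\in P$. This property is gauge invariant. The set $P$ may be empty.

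**Lemma 2.** *Suppose that $E(y_n)\to c$, that $E(Ty_n)\to c$, and that each $Ty_n$ vanishes on $P$. Then some solution of energy $c$ vanishes on $P$.*

*Proof.* After applying elements of $G$ and passing to a subsequence, we may assume $y_n\rightharpoonup y$. By Lemma 1, $Ty_n\to Ty$ in $X$ and uniformly. So $Ty$ has energy $c$ and vanishes on $P$. By (6), $\|Ty_n-y_n\|_2\to0$. Hence $Ty=y$, and $y$ is a solution. ∎

By (6), the decreasing limit

$$e(x)=\lim_{n\to\infty}E(T^nx)$$

exists for every $x\in X$. Lemma 2, with $y_n=T^nx$ and $P=\emptyset$, shows that $e(x)$ is the energy of a solution.

**Lemma 3.** *Let $A\subset X$ be compact, with $e\le c$ on $A$. Suppose that no solution of energy $c$ vanishes on $P$. Then for some $n\ge1$ we have $e<c$ on the compact set*

$$\{x\in A:\ T^nx\text{ vanishes on }P\}.$$

*Proof.* These sets are closed in $A$ by Lemma 1. If the claim fails, then for every $n$ there is $x_n\in A$ such that $e(x_n)=c$ and $T^nx_n$ vanishes on $P$. Along a subsequence, $x_n\to x\in A$. For $n>l$,

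$$c\le E(T^nx_n)\le E(T^{n-1}x_n)\le E(T^lx_n).$$

As $n\to\infty$ along the subsequence, the right side tends to $E(T^lx)$. As $l\to\infty$, this tends to $e(x)\le c$. So both middle terms tend to $c$. Lemma 2 with $y_n=T^{n-1}x_n$ now contradicts the hypothesis on $P$. ∎

## 4. Proof of Theorem 1

Let $m$ be the number of gauge classes of solutions with $2\pi\tau d<E<E_*$. By (2) and (3), none of these is a vortex or a normal phase solution. We may assume that $m<\infty$ and that $N=N(\tau)\ge1$. We must show that $N\le m+d+1$.

**The points.** The solutions with $E<E_*$ have $\phi\not\equiv0$ and take finitely many energies $c_1>\dots>c_r$. For each $i$ we choose a finite set $P_i\subset\Sigma$ on which no solution of energy $c_i$ vanishes.

- If $c_i=2\pi\tau d$, take any $d+1$ distinct points. By (2), the section of such a solution is holomorphic for $\bar\partial_a$, so it has at most $d$ zeros.
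- Otherwise, take for each gauge class of energy $c_i$ one point where its section is nonzero.

Then $\sum_i|P_i|\le m+d+1$.

**The sphere.** Let $V\cong\mathbb C^N$ be spanned by the eigensections of $\nabla_0^*\nabla_0$ with eigenvalue less than $\tau/2$. Put

$$S=\{(0,\phi):\ \phi\in V,\ \|\phi\|_2=\rho\}.$$

By (3), on $S$ we have $E\le E_*-(\tau/2-\lambda_N)\rho^2+C\rho^4$, with $C$ independent of $\rho$. Fix $\rho>0$ so small that $E<E_*$ on $S$. Then $e(S)\subset\{c_1,\dots,c_r\}$.

**The odd map.** Starting from $A_0=S$, apply Lemma 3 at the levels $c_1,\dots,c_r$ in turn. This gives integers $n_i\ge1$ and compact sets

$$A_i=\{x\in A_{i-1}:\ T^{n_i}x\text{ vanishes on }P_i\}$$

with $e<c_i$ on $A_i$. For $i<r$ this means $e\le c_{i+1}$ on $A_i$, as the next step requires. For $i=r$ it means $A_r=\emptyset$.

Write $\Phi_n(x)$ for the section component of $T^nx$, and define

$$f:S\to\bigoplus_{i=1}^r\bigoplus_{p\in P_i}L_p,\qquad f(x)=\big(\Phi_{n_i}(x)(p)\big)_{i,p}.$$

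The map $f$ is continuous by Lemma 1. It is odd because $T$ commutes with $-1\in G$. Its zero set is $A_r=\emptyset$. The Borsuk–Ulam theorem gives

$$N\le\sum_i|P_i|\le m+d+1 .$$

**The threshold.** If $\tau>2\lambda_{d+k+1}$, then $N\ge d+k+1$, so $m\ge k$. Moreover $\nabla_0^*\nabla_0=2\bar\partial_0^*\bar\partial_0+\tau_B/2$. Evaluation at $d+1$ points is injective on $\ker\bar\partial_0$, so $\dim\ker\bar\partial_0\le d+1$. Hence $\tau_k\ge2\lambda_{d+2}>\tau_B$. ∎

## Appendix. Instability

A solution is *unstable* if the second variation of $E$ is negative in some direction. The following statement gives [8, Main Theorem 2], which extended Cheng's results on the round sphere and the flat torus [3].

> **Theorem 2** (Nagy–Oliveira).
> (a) If a solution has $\phi\not\equiv0$, then $\tau>\tau_B$, and the solution is either a vortex or unstable.
> (b) If $d\ge g$ and $\tau>\tau_B$, then every normal phase solution is unstable.

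The destabilizing directions below are those of [8]. That paper quotes the inequalities $w>0$ and $\tau>\tau_B$ from [7], and the first goes back to [6]. Here both are derived from (2).

*Proof.* (a) **The sign of $w$.** For smooth real $\eta$, consider the path $(a-t*\mathrm d\eta,\ e^{t\eta}\phi)$. Since $(*b)^{0,1}=ib^{0,1}$ for real $1$-forms $b$, along this path $\bar\partial_a\phi$ is multiplied by $e^{t\eta}$. The derivative of $w$ at $t=0$ is $-(\Delta+|\phi|^2)\eta$. The first variation of (2) vanishes for every $\eta$, so

$$(\Delta+|\phi|^2)w=2|\bar\partial_a\phi|^2 .$$

As $\phi\not\equiv0$, the strong maximum principle gives $w\equiv0$ or $w>0$ everywhere. In both cases

$$0\le2\int w=(\tau-\tau_B)|\Sigma|-\|\phi\|_2^2,$$

so $\tau>\tau_B$. If $w\equiv0$, then $\bar\partial_a\phi=0$ and the solution is a vortex. Assume from now on that $w>0$.

**A test direction.** For a real $1$-form $b$ and a section $\psi$, put $v=(b,\psi)$ and

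$$Dv=(D_1v,D_2v)=\big(*\mathrm db+i\,\mathrm d^*b+h(\phi,\psi),\ \ \bar\partial_a\psi-ib^{0,1}\phi\big).$$

Up to terms of order zero, $D$ is the direct sum of $*\mathrm d+i\,\mathrm d^*$ and $\bar\partial_a$. By Hodge theory and Riemann–Roch, it is elliptic of real index $(2g-2)+2(d+1-g)=2d\ge0$.

Along the line $(a,\phi)+tv$, the quantities $w$ and $\bar\partial_a\phi$ become

$$w-t\operatorname{Re}D_1v-\tfrac12t^2|\psi|^2\qquad\text{and}\qquad\bar\partial_a\phi+tD_2v-it^2b^{0,1}\psi. \tag{8}$$

So the vanishing of the first variation says that the nonzero pair $(-w,2\bar\partial_a\phi)$ is orthogonal to the range of $D$ in the real $L^2$ product. Since the index is nonnegative, there is a smooth $v\ne0$ with $Dv=0$.

Its component $\psi$ is not identically zero. Otherwise $b$ would be harmonic and would vanish on the nonempty open set $\{\phi\ne0\}$, which forces $b=0$.

**The second variation.** By (2) and (8), the coefficient of $t^2$ in $E((a,\phi)+tv)$ is

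$$q(v)=-\int w|\psi|^2-4\operatorname{Re}\langle\bar\partial_a\phi,\ ib^{0,1}\psi\rangle .$$

Put $Jv=(*b,i\psi)$. Then $DJv=iDv=0$, and replacing $v$ by $Jv$ changes the sign of $b^{0,1}\psi$. Therefore

$$q(v)+q(Jv)=-2\int w|\psi|^2<0,$$

and the solution is unstable.

(b) For a normal phase solution $(a,0)$ we have $\mathrm da=0$, so $B_a=\tau_B/2$. Since $d\ge g$, Riemann–Roch gives $\psi\ne0$ with $\bar\partial_a\psi=0$. By (3) and the Weitzenböck identity, the coefficient of $t^2$ in $E(a,t\psi)$ is $\frac12(\tau_B-\tau)\|\psi\|_2^2<0$. ∎
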